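\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,natbib}
\usepackage[textwidth=6.1in,textheight=9.5in]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\CRPS}{\mathrm{CRPS}}
\newcommand{\W}{\mathcal{R}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\textbf{Sharp accuracy bounds for cross-temporal reconciled samples}:\\ OLS is the unique minimax map for the Energy Score}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A probabilistic forecast is commonly reconciled by passing each of its draws through a continuous map onto the coherent subspace. Existing theory identifies the distribution of the resulting sample. In this paper we determine how much accuracy the operation can lose, and which map loses least. With $q$ independent constraints, ordinary least squares (OLS) reconciliation multiplies the Energy Score by at most $c_q$, the mean distance between two uniform points on the $q$-dimensional unit sphere. Thus $c_1=4/\pi$, $c_2=4/3$, and $c_q<\sqrt2$ for all $q$. The bound holds for every base distribution with a finite mean and every coherent outcome, and it is attained. Every other continuous map, linear or not, has a strictly larger worst-case factor. We also characterize the covariance matrices that give the optimal factor, find the exact factor of any linear projection for the total Continuous Ranked Probability Score, and give a bound for non-negative reconciliation.
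\end{abstract}

\noindent\textbf{Keywords} \textit{Forecast reconciliation, Cross-temporal, Probabilistic forecasting, Energy Score, Minimax}

\section{Introduction}

Forecasts of a system of time series should respect the accounting identities that hold among its components and across its observation frequencies. Reconciliation imposes these identities after the forecasts have been produced. Least squares methods were developed for cross-sectional hierarchies \citep{hyndman2011,wick2019}, then for temporal hierarchies \citep{athan2017}, and then for both together \citep{difonzo2023}. For point forecasts they carry a strong guarantee: orthogonal projection never moves a forecast away from a coherent outcome \citep{vanerven2015,pana2021}.

In the probabilistic setting, \citet{pana2023} defined the reconciled forecast as the image of the base distribution under a map $\psi$, and showed that it can be sampled by applying $\psi$ to base draws. \citet[Theorem 3.1]{giro2024} established this reconciled-samples theorem for cross-temporal systems. They also showed, in their Theorem 4.1, that a coherent covariance matrix reduces $\psi$ to the OLS projection. The sampling construction has since been carried over to nonlinear constraints \citep{biswas2026}, and its interaction with marginal quantiles has been characterized \citep{hukang2026}.

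However, these results do not say how accurate the reconciled sample is. The closest optimality result is that of \citet{wick2024}, who proves that minimum trace (MinT) reconciliation minimizes the expected logarithmic score among linear projections when the base forecast is Gaussian with the correct error covariance. That score is unsuitable for comparing a reconciled forecast with its incoherent base \citep{pana2023}, and the Energy Score is used instead. The tourism experiment of \citet{giro2024} shows that reconciliation sometimes makes the Energy Score worse. We know of no earlier distribution-free bound on this deterioration, and of no optimality result over nonlinear maps.

In this paper, we strengthen the reconciled-samples theorem to a sharp statement about accuracy. First, we find the exact worst-case factor by which OLS reconciliation multiplies the Energy Score. Second, we prove that OLS is the unique minimizer of this factor among all continuous maps, which is the class considered by \citet{giro2024}. Third, we determine the factor of every other linear projection up to a relative error of $1/(2q+2)$, where $q$ is the number of constraints. Fourth, we treat the Continuous Ranked Probability Score (CRPS) and non-negative reconciliation. The proofs use two classical tools: the negative type of Euclidean distance \citep{schoenberg1938}, and the transfer of potentials between a sphere and a plane by inversion \citep[see][]{landkof1972}.

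Section~\ref{sec:not} fixes the notation and Section~\ref{sec:main} states the main theorem. Section~\ref{sec:cov} concerns the covariance matrix, Section~\ref{sec:prac} addresses practical issues, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Notation and definitions}\label{sec:not}

Consider $n=n_a+n_b$ series, of which $n_b$ are bottom series. In each cycle, a series has $m$ high-frequency values and $k^*$ temporal aggregates. Stacking all of them gives a vector in $\R^D$, with $D=n(m+k^*)$. Coherent vectors form the column space $\s$ of the summation matrix $S_{ct}=S_{cs}\otimes S_{te}$, and the number of independent constraints is
\[
q=D-\dim\s=n_am+nk^*.
\]
The theorems use only that $\s$ is a linear subspace with $1\le q<D$, so they also cover purely cross-sectional and purely temporal systems. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and $\top$ for transposition. A prime on a random quantity denotes an independent copy.

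\subsection{Reconciliation maps}

A \emph{reconciliation map} is a continuous function $\psi:\R^D\to\s$. Equivalently, $\psi(x)=S_{ct}\,g(x)$ with $g$ continuous. If $X$ has the base distribution $\nu$, the reconciled distribution $\psi_\#\nu$ is the law of $\psi(X)$. For a positive definite matrix $\Omega$, the optimal combination approach uses the projection
\[
M_\Omega=S_{ct}\bigl(S_{ct}^\top\Omega^{-1}S_{ct}\bigr)^{-1}S_{ct}^\top\Omega^{-1}.
\]
The OLS map $\Pi=M_I$ is the orthogonal projection onto $\s$.

\subsection{Worst-case relative score}

The Energy Score of $\nu$ at the outcome $y$ is $\E|X-y|-\frac12\E|X-X'|$ \citep{gneiting2007}. It is convenient to write it as
\begin{equation}\label{eq:es}
\ES(\nu,y)=\E\,K(X-y,X'-y),\qquad K(a,b)=\tfrac12\bigl(|a|+|b|-|a-b|\bigr).
\end{equation}
Since $0\le K(a,b)\le\min(|a|,|b|)$, this expression is defined in $[0,\infty]$ for every $\nu$. In one dimension it is the CRPS.

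\begin{definition}[Worst-case factor]
$\W(\psi)$ is the smallest $R\ge0$ such that
\[
\ES(\psi_\#\nu,y)\le R\;\ES(\nu,y)
\]
for every $\nu$ with a finite mean and every $y\in\s$. If there is no such $R$, then $\W(\psi)=\infty$.
\end{definition}

The inequality concerns each outcome separately, so it passes to averages over forecast origins under any data generating process. Taking $\nu$ to be the empirical distribution of a base sample, it also applies to the reconciled sample itself, whatever its size.

\section{Accuracy of probabilistic forecast reconciliation}\label{sec:main}

The point forecast guarantee does not carry over to distributions. Let $e\in\s$ and $v\in\s^\perp$ be unit vectors, and let $X=y+e\pm v$ with equal probabilities. The base score is $\sqrt2-\frac12\approx0.914$. Both draws are projected to $y+e$, whose score is $1$. Each draw moves closer to the outcome, but the loss of spread outweighs this gain.

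To quantify the effect, let $\Theta$ be uniform on the unit sphere of $\R^{q+1}$ and define
\begin{equation}\label{eq:cq}
c_q=\E|\Theta-\Theta'|=\frac{2\,\Gamma(q)\,\Gamma\bigl(\frac{q+1}2\bigr)}{\Gamma\bigl(\frac q2\bigr)\,\Gamma\bigl(q+\frac12\bigr)}.
\end{equation}
The formula holds because $|\Theta-\Theta'|^2/4$ has the Beta$(q/2,q/2)$ distribution. For $|t|\le1$ we have $(1-t)(1+t/2)^2=1-\frac34t^2-\frac14t^3\le1$, and hence
\begin{equation}\label{eq:sqrt}
\sqrt{1-t}\ \ge\ (1-t)(1+t/2)=1-\tfrac12t-\tfrac12t^2 .
\end{equation}
Apply this to $t=\Theta\cdot\Theta'$, which has mean $0$ and variance $1/(q+1)$. Together with Jensen's inequality, this gives
\begin{equation}\label{eq:cqb}
1<\sqrt2\Bigl(1-\frac1{2q+2}\Bigr)\le c_q<\sqrt2 .
\end{equation}

\begin{theorem}[Accuracy of reconciled samples]\label{thm:main}
Let $\s\subset\R^D$ be a subspace of codimension $q$, with $1\le q<D$.
\begin{enumerate}
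\item[(i)] For every $\nu$ with a finite mean and every $y\in\s$,
\[
\ES(\Pi_\#\nu,y)\le c_q\,\ES(\nu,y).
\]
For every $y\in\s$, equality holds for some $\nu$ with a positive score. Hence $\W(\Pi)=c_q$.
\item[(ii)] Every continuous map $\psi:\R^D\to\s$ other than $\Pi$ has $\W(\psi)>c_q$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:upper} for (i) and Appendix~\ref{app:lower} for (ii).
\end{proof}

Part (i) says that OLS reconciliation never raises the Energy Score by more than $41.5\%$, however large the system and however badly specified the base forecast. Part (ii) says that no change of weights, added intercept or continuous nonlinear correction can match this guarantee.

Equality in (i) occurs for a base forecast with a coherent bias and incoherent Student $t$ noise. Gaussian forecasts come close in large systems. Take $X=y+e+Z/\sqrt q$, with $e\in\s$ a unit vector and $Z$ standard normal on $\s^\perp$. The reconciled score is $1$. By the law of large numbers, the base score tends to $\sqrt2-1/\sqrt2=1/\sqrt2$ as $q\to\infty$.

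\section{Choice of the cross-temporal covariance matrix}\label{sec:cov}

We now ask what is paid, in the worst case, for using a covariance matrix other than the identity.

\begin{theorem}\label{thm:cov}
Let $\Omega$ be positive definite.
\begin{enumerate}
\item[(i)] If the Energy Score is computed in the norm $(x^\top\Omega^{-1}x)^{1/2}$, then $M_\Omega$ is the unique reconciliation map with the smallest worst-case factor, and that factor is $c_q$.
\item[(ii)] For the Euclidean Energy Score, every linear projection $M$ onto $\s$ satisfies
\[
c_q\|M\|\le\W(M)<\sqrt2\,\|M\|.
\]
\item[(iii)] $\W(M_\Omega)=c_q$ if and only if $\Omega\s=\s$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The change of variables $x\mapsto\Omega^{-1/2}x$ makes the norm Euclidean and turns $M_\Omega$ into the orthogonal projection onto $\Omega^{-1/2}\s$. Theorem~\ref{thm:main} applies.

(ii) Choose a unit vector $e\perp\ker M$ with $|Me|=\|M\|$. Let $T$ be the random vector of Lemma~\ref{lem:T} in the $q$-dimensional space $\ker M$. At the outcome $0$, the law of $e+T$ has score $\E\sqrt{1+|T|^2}-\frac12\E|T-T'|=1/c_q$. Its image is the point mass at $Me$, with score $\|M\|$. This proves the lower bound.

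For the upper bound we may take $y=0$, since $MX-y=M(X-y)$. Put $A=M/\|M\|$. The linear map $x\mapsto(Ax,(I-A^\top A)^{1/2}x)$ is an isometry into $\R^{2D}$, so it preserves the score. Theorem~\ref{thm:main}(i) for the subspace $\R^D\times\{0\}$ gives $\ES(A_\#\nu,0)\le c_D\ES(\nu,0)$. By homogeneity, $\W(M)\le c_D\|M\|<\sqrt2\|M\|$.

(iii) By Theorem~\ref{thm:main}, $\W(M_\Omega)=c_q$ exactly when $M_\Omega=\Pi$. As $\ker M_\Omega=\Omega\s^\perp$, this means $\Omega\s^\perp=\s^\perp$. By symmetry of $\Omega$, this is equivalent to $\Omega\s=\s$.
\end{proof}

The condition $\Omega\s=\s$ is the classical one for generalized and ordinary least squares to agree \citep{zyskind1967,kruskal1968}. It holds for $\Omega=S_{ct}\Lambda S_{ct}^\top+\omega I$, for every positive semidefinite $\Lambda$ and every ridge parameter $\omega>0$. Thus the coherent (HB) covariance matrix of \citet{giro2024}, which they show to reproduce OLS, gives the unique minimax map with or without regularization.

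\section{Practical issues}\label{sec:prac}

\subsection{Marginal accuracy}

Applications also report the CRPS of each component. Write $\nu_i$ for the $i$th marginal of $\nu$.

\begin{theorem}\label{thm:crps}
Let $M$ be a linear projection onto $\s$, and let $B$ have entries $B_{ij}=|M_{ij}|^{1/2}$. For every $\nu$ with a finite mean and every $y\in\s$,
\[
\sum_{i=1}^D\CRPS\bigl((M_\#\nu)_i,y_i\bigr)\le\|B\|^2\sum_{i=1}^D\CRPS(\nu_i,y_i).
\]
The constant $\|B\|^2$ cannot be reduced.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:prac}.
\end{proof}

Cross-temporal OLS is the Kronecker product of the cross-sectional and temporal OLS projections, so its constant is the product of their constants. For one total and $n-1$ bottom series, the cross-sectional matrix $B$ has diagonal entries $\sqrt{1-1/n}$ and off-diagonal entries $1/\sqrt n$. Its constant is therefore $\frac{n-1}{n}(1+\sqrt{n-1})^2$. In contrast with the Energy Score, the worst case for the total CRPS grows linearly with the number of series.

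\subsection{Non-negative reconciliation}

Maps that enforce non-negativity are nonlinear, and they are meant to be accurate only at non-negative outcomes. The following bound covers them.

\begin{proposition}\label{prop:nn}
Let $y\in\s$ and suppose that $|\psi(x)-y|\le\ell|x-y|$ for all $x$. Then, for every $\nu$ with a finite mean,
\[
\ES(\psi_\#\nu,y)\le(2+\sqrt2)\,\ell\;\ES(\nu,y).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:prac}.
\end{proof}

For a non-negative coherent outcome, the nearest-point map onto the cone of non-negative coherent vectors has $\ell=1$. The set-negative-to-zero rule $\psi(x)=S_{ct}(Gx)_+$, with $GS_{ct}=I$, has $\ell\le\|S_{ct}\|\|G\|$. We do not claim that the bound is sharp for these two maps.

\subsection{The Australian GDP and tourism systems}

Table~\ref{tab:c} evaluates \eqref{eq:cq} for the structures studied by \citet{giro2024}. By \eqref{eq:cqb}, the two bounds in Theorem~\ref{thm:cov}(ii) differ by less than $0.12\%$ for GDP and by less than $0.005\%$ for tourism.

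The choice of map matters much more than the size of the system. Cross-temporal bottom-up has $\|M\|=\|S_{cs}\|\|S_{te}\|$. For tourism, the row of the total gives $\|S_{cs}\|^2\ge304$. Applying $S_{te}$ to the vector of ones gives $\|S_{te}\|^2\ge1+2+3+4+6+12=28$. The worst-case factor of bottom-up therefore exceeds $130$.

\begin{table}[ht]
\centering
\begin{tabular}{lrr}
\toprule
\textbf{Structure} & $q$ & $c_q$\\
\midrule
One total, no temporal aggregation & 1 & 1.2732\\
One total and two bottom series, quarterly & 13 & 1.4007\\
Australian GDP & 417 & 1.4138\\
Australian Tourism Demand & 11\,052 & 1.4142\\
\bottomrule
\end{tabular}
\caption{Number of constraints and minimax factor for the Energy Score of the whole system.}\label{tab:c}
\end{table}

\section{Conclusion}\label{sec:concl}

We have found the exact worst-case cost in Energy Score of reconciling a forecast one draw at a time. Over all continuous maps the smallest achievable factor is $c_q<\sqrt2$, and only OLS achieves it. No assumption is made on the base forecast beyond a finite mean.

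These are worst-case statements, and they are compatible with MinT being more accurate on average when the error covariance is well estimated. They do not cover reconciliation by conditioning, which is not given by a fixed map. Two questions are left open: the minimax value when discontinuous maps are allowed, and the exact constant under non-negativity constraints.

\appendix

\section{Proof of Theorem~\ref{thm:main}(i)}\label{app:upper}

\subsection{Preliminaries}

We use the following standard facts about positive semidefinite (PSD) kernels.
\begin{enumerate}
\item[(P1)] The pointwise product of two PSD kernels is PSD (Schur's theorem).
\item[(P2)] If $k$ is a measurable PSD kernel and $\E k(X,X)<\infty$, then $\E k(X,X')\ge0$. Indeed, for $L$ independent copies, $0\le\E\sum_{i,j}k(X_i,X_j)=L\,\E k(X,X)+L(L-1)\E k(X,X')$, and we let $L\to\infty$.
\item[(P3)] Every finite signed measure $\rho$ on a Euclidean space, with total mass zero and a finite first moment, satisfies $\iint|a-b|\,d\rho(a)\,d\rho(b)\le0$ \citep{schoenberg1938,szekely2013}. Consequently, for a random vector $T$ with a finite mean and law $P_T$, the kernel
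\[
\E|a-T|+\E|b-T|-|a-b|-\E|T-T'|
\]
is PSD: take $\rho=\sum_i\alpha_i(\delta_{a_i}-P_T)$. The case $T=0$ shows that $K$ is PSD.
\end{enumerate}
By the triangle inequality, $t\mapsto K(a,tb)$ is nondecreasing on $[0,\infty)$.

Put $\br x=\sqrt{1+|x|^2}$. On a Euclidean space $V$, the stereographic map
\[
\sigma(x)=\frac{(2x,\ |x|^2-1)}{\br x^2}
\]
is a homeomorphism onto the unit sphere of $V\times\R$ with the pole $o=(0,1)$ removed. It satisfies
\begin{equation}\label{eq:st}
|\sigma(x)-\sigma(x')|=\frac{2|x-x'|}{\br x\br{x'}},\qquad|\sigma(x)-o|=\frac2{\br x}.
\end{equation}

\subsection{Two lemmas}

The first lemma is the classical inversion of the uniform measure on a sphere.

\begin{lemma}\label{lem:T}
On a $q$-dimensional Euclidean space $V$ there is a random vector $T$ such that $\E|w-T|=\br w$ for all $w\in V$, and $\E|T-T'|=\E\br T=2/c_q$. Consequently, if
\[
k(w,w')=\tfrac12\bigl(\br w+\br{w'}-|w-w'|\bigr),
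\]
then the kernel $k-1/c_q$ is PSD.
\end{lemma}
\begin{proof}
Let $\Theta$ be uniform on the unit sphere of $V\times\R$ and let $W=\sigma^{-1}(\Theta)$. By rotational invariance, $\E|p-\Theta|=c_q$ for every point $p$ of the sphere. Taking $p=o$ in \eqref{eq:st} gives $\E[2/\br W]=c_q$. We may therefore give $T$ the density $2/(c_q\br{\cdot})$ with respect to the law of $W$. Then $\E\br T=2/c_q$, and
\[
\E|w-T|=\frac1{c_q}\E\frac{2|w-W|}{\br W}=\frac{\br w}{c_q}\,\E|\sigma(w)-\Theta|=\br w .
\]
Integrating over $w=T'$ gives $\E|T-T'|=\E\br T$. The last claim is (P3).
\end{proof}

The density of $T$ is proportional to $\br w^{-2q-1}$, which is a rescaled Student $t$ density with $q+1$ degrees of freedom. The second lemma separates the coherent and incoherent parts of the score.

\begin{lemma}\label{lem:prod}
Let $u,u'\in\s$ be nonzero and let $w,w'\in\s^\perp$. Then
\[
K\bigl(u+|u|w,\ u'+|u'|w'\bigr)\ \ge\ K(u,u')\,k(w,w').
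\]
\end{lemma}
\begin{proof}
Write $r=|u|$ and $r'=|u'|$, and assume $r\le r'$. The left side minus the right side equals $\phi(|u-u'|)$, where
\[
\phi(\delta)=\tfrac12\Bigl(r\br w+r'\br{w'}-\sqrt{\delta^2+|rw-r'w'|^2}\Bigr)-\tfrac12(r+r'-\delta)\,k(w,w').
\]
The function $\phi$ is concave and $r'-r\le|u-u'|\le r'+r$. It is therefore enough to check the two endpoints. Working in $\R\times\s^\perp$, we have
\[
\phi(r'+r)=K\bigl((r,rw),(-r',r'w')\bigr)\ge0 .
\]
Also $k(w,w')=K((1,w),(1,w'))$ and $K$ is homogeneous of degree one, so
\[
\phi(r'-r)=K\bigl(r(1,w),r'(1,w')\bigr)-K\bigl(r(1,w),r(1,w')\bigr).
\]
This is non-negative because $t\mapsto K(a,tb)$ is nondecreasing.
\end{proof}

\subsection{The bound and its attainment}

Since $\Pi X-y=\Pi(X-y)$, we may take $y=0$. For $x\in\R^D$ put $u=\Pi x$ and $w=(x-u)/|u|$, with $w=0$ if $u=0$. Lemma~\ref{lem:prod} gives
\[
K(x,x')-\frac1{c_q}K(u,u')\ \ge\ K(u,u')\Bigl(k(w,w')-\frac1{c_q}\Bigr).
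\]
This also holds when $u$ or $u'$ vanishes, because then $K(u,u')=0$. By Lemma~\ref{lem:T}, (P1) and (P3), the right side is a PSD kernel in $(x,x')$. Its diagonal is at most $|u|\br w\le|x|$, which is integrable. By (P2) its expectation is non-negative, and so $\ES(\nu,0)\ge\ES(\Pi_\#\nu,0)/c_q$.

For equality, take $X=y+e+T$, with $e\in\s$ a unit vector and $T$ from Lemma~\ref{lem:T} on $\s^\perp$. The base score is $\E\br T-\frac12\E|T-T'|=1/c_q$. The reconciled forecast is the point mass at $y+e$, with score $1$. \qed

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{app:lower}

Write $c=c_q$, so that $1<c<\sqrt2$. Let $\psi:\R^D\to\s$ be continuous with $\W(\psi)\le c$. We must show that $\psi=\Pi$. It suffices to prove that
\[
\s^\perp\subseteq F:=\psi^{-1}(0).
\]
Indeed, for $z\in\s$ the map $x\mapsto\psi(x+z)-z$ has the same worst-case factor as $\psi$. Applying the claim to this map gives $\psi(z+v)=z$ for all $v\in\s^\perp$.

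The idea is that every base distribution on $F$ is collapsed to a point. Continuity forces $F$ to be large, and we show that any bending of $F$ away from $\s^\perp$ produces a ratio above $c$.

\subsection{A family of points in $F$}

Taking $\nu$ to be a point mass gives $|\psi(x)-y|\le c|x-y|$ for all $x$ and all $y\in\s$. In particular, $\psi$ is the identity on $\s$.

Let $x\in F$ with $u=\Pi x\ne0$, and take $y=|x|^2u/|u|^2$. Then $|x-y|^2=|y|^2(1-|u|^2/|x|^2)$, so $|y|\le c|x-y|$ yields $|u|^2/|x|^2\le1-c^{-2}$. Since $2|x|\le\br x^2$, it follows that
\begin{equation}\label{eq:cone}
\Bigl|\frac{2\Pi x}{\br x^2}\Bigr|^2\le1-c^{-2}\qquad\text{for all }x\in F.
\end{equation}
The vector on the left is the $\s$-component of $\sigma(x)\in\s\times(\s^\perp\times\R)$.

Let $\mathbb S$ be the unit sphere of $\s^\perp\times\R$, which has dimension $q$. For $\theta\in\mathbb S\setminus\{o\}$ and $\xi$ in the closed unit ball of $\s$, define
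\[
x_\theta(\xi)=\sigma^{-1}\bigl(\xi,\sqrt{1-|\xi|^2}\,\theta\bigr).
\]
This is jointly continuous, and $x_\theta(\xi)=\xi$ when $|\xi|=1$. Thus $\xi\mapsto\psi(x_\theta(\xi))$ maps the ball continuously into $\s$ and is the identity on its boundary. It has a zero, since otherwise normalizing it would retract the ball onto its boundary, contrary to Brouwer's theorem.

The set of zeros is nonempty and compact for each $\theta$, and has a closed graph as a function of $\theta$. Such a correspondence admits a Borel selection $\eta=\eta(\theta)$ \citep{krn1965}. Define the following functions of $\theta$:
\[
x=x_\theta(\eta)\in F,\qquad\beta=\sqrt{1-|\eta|^2},\qquad\zeta=\sigma(x)=(\eta,\beta\theta).
\]
By \eqref{eq:cone}, $1/c\le\beta\le1$.

From now on $\theta$ is random, with density proportional to $1/\beta$ with respect to the uniform distribution on $\mathbb S$. Writing $\bar\beta=\E\beta$, this choice gives
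\begin{equation}\label{eq:bb}
\E\bigl[\beta\beta'|\theta-\theta'|\bigr]=c\,\bar\beta^2 .
\end{equation}

\subsection{A test inequality}

For every bounded measurable $f=f(\theta)\ge0$ and every unit vector $y\in\s$, we claim that
\begin{equation}\label{eq:test}
\E\bigl[ff'|\zeta-\zeta'|\bigr]\le c\,\Bigl(\E\bigl[f\sqrt{1-\eta\cdot y}\bigr]\Bigr)^2 .
\end{equation}
Let $h=\E[f/\br x]$, which we may assume positive, and let $H=\E[f\sqrt{1-\eta\cdot y}]$. Define
\[
\nu(\mathcal A)=h^{-1}\,\E\bigl[\mathbf 1\{x\in\mathcal A\}\,f/\br x\bigr].
\]
This probability measure has a finite mean and is concentrated on $F$. Hence $\ES(\psi_\#\nu,y)=1$, and so $\ES(\nu,y)\ge1/c$. Using $|x-y|=\br x\sqrt{1-\eta\cdot y}$ and \eqref{eq:st}, we obtain
\[
h^2/c\le h^2\,\ES(\nu,y)=hH-\tfrac14\E\bigl[ff'|\zeta-\zeta'|\bigr].
\]
Since $hH-h^2/c\le cH^2/4$, this proves \eqref{eq:test}.

\subsection{Three estimates}

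Set
\[
\mu=|\E\eta|,\qquad\lambda=\max_{e\in\s,\,|e|=1}\E(\eta\cdot e)^2,\qquad\varepsilon=1-\frac1c\,\E|\zeta-\zeta'|.
\]
Then $\mu^2\le\lambda\le1-c^{-2}$. We derive two lower bounds and one upper bound for $\varepsilon$.

\paragraph{First lower bound.} In \eqref{eq:test} take $f=1$, and choose $y$ with $\E\eta\cdot y=\mu$. By Jensen's inequality, $\E|\zeta-\zeta'|\le c(1-\mu)$, that is,
\begin{equation}\label{eq:e1}
\varepsilon\ge\mu .
\end{equation}

\paragraph{Second lower bound.} Let $e$ attain the maximum defining $\lambda$. Put $a=\eta\cdot e$ and $\tau=c/(c+1)$. Apply \eqref{eq:test} with $f=1\pm\tau a$ and $y=\pm e$. By Jensen's inequality, its right side is at most $c\,\E[(1\pm\tau a)^2(1\mp a)]$. Averaging over the two signs removes the odd terms and gives
\[
\E|\zeta-\zeta'|+\tau^2\,\E\bigl[aa'|\zeta-\zeta'|\bigr]\le c\bigl(1-(2\tau-\tau^2)\lambda\bigr).
\]
Write $a_+$ and $a_-$ for the positive and negative parts of $a$. Since $|\zeta-\zeta'|\le2$,
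\[
\E\bigl[aa'|\zeta-\zeta'|\bigr]\ge-4\,\E a_+\,\E a_-\ge-(\E|a|)^2\ge-\lambda .
\]
Therefore $c\varepsilon\ge(2c\tau-(c+1)\tau^2)\lambda$, which is
\begin{equation}\label{eq:e2}
\varepsilon\ge\frac{c\,\lambda}{c+1}.
\end{equation}

\paragraph{Upper bound.} Put $b=\beta\beta'$ and $g=\eta\cdot\eta'$. The Cauchy--Schwarz inequality for the unit vectors $(|\eta|,\beta)$ and $(|\eta'|,\beta')$ gives $|g|\le|\eta||\eta'|\le1-b$. Let $t=g/(1-b)\in[-1,1]$, with $t=0$ if $b=1$. Then
\[
|\zeta-\zeta'|^2=b\,|\theta-\theta'|^2+(1-b)\cdot2(1-t).
\]
By concavity of the square root and \eqref{eq:sqrt},
\begin{equation}\label{eq:pw}
|\zeta-\zeta'|\ge b\,|\theta-\theta'|+\sqrt2\,(1-b)-\frac{g+(1-b)t^2}{\sqrt2}.
\end{equation}
Write $\hat\eta=\eta/|\eta|$, with $\hat\eta=0$ if $\eta=0$. When $g\ne0$,
\[
(1-b)t^2=\frac{g^2}{1-b}\le\frac{g^2}{|\eta||\eta'|}\le\tfrac12\bigl((\eta\cdot\hat\eta')^2+(\hat\eta\cdot\eta')^2\bigr),
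\]
and when $g=0$ the left side is zero. By independence, $\E[(1-b)t^2]\le\lambda$. Moreover, $\E g=\mu^2$ and $\E b=\bar\beta^2$. Taking expectations in \eqref{eq:pw} and using \eqref{eq:bb}, we get
\[
\E|\zeta-\zeta'|\ge c+(\sqrt2-c)(1-\bar\beta^2)-\frac{\mu^2+\lambda}{\sqrt2}.
\]
Now $1-\bar\beta^2\ge1-\E\beta^2=\E|\eta|^2\ge\lambda$. Hence $c\varepsilon\le c\lambda-(\lambda-\mu^2)/\sqrt2$. Because $c<\sqrt2$ and $\lambda\ge\mu^2$, this implies
\begin{equation}\label{eq:e3}
\varepsilon\le\tfrac12(\lambda+\mu^2),\qquad\text{with strict inequality if }\mu^2<\lambda .
\end{equation}

\subsection{End of the proof}

Suppose that $\lambda>0$. By \eqref{eq:e1} and \eqref{eq:e3}, $2\mu\le\lambda+\mu^2$, that is, $(1-\mu)^2\ge1-\lambda$. As $\mu<1$, this gives
\[
\mu\le\mu_0:=1-\sqrt{1-\lambda}\le\lambda .
\]
In particular $\mu^2\le\lambda^2<\lambda$, so \eqref{eq:e3} is strict. Using $\lambda+\mu_0^2=2\mu_0$ and $\sqrt{1-\lambda}\ge1/c$, we find
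\[
\varepsilon<\tfrac12(\lambda+\mu_0^2)=\mu_0=\frac{\lambda}{1+\sqrt{1-\lambda}}\le\frac{c\,\lambda}{c+1}.
\]
This contradicts \eqref{eq:e2}.

Thus $\lambda=0$, and $\eta(\theta)=0$ for almost every $\theta\in\mathbb S$. For these $\theta$, the point $\sigma^{-1}(0,\theta)$ belongs to $F$. Such points are dense in $\s^\perp$ and $F$ is closed, so $\s^\perp\subseteq F$. \qed

\section{Proofs for Section~\ref{sec:prac}}\label{app:prac}

\begin{proof}[Proof of Theorem~\ref{thm:crps}]
As before, take $y=0$. For a real random variable $Z$, let $\kappa(Z)=\E K(Z,Z')$ be its CRPS at $0$. On the real line,
\[
K(a,b)=\min(a_+,b_+)+\min(a_-,b_-),
\]
which is subadditive in each argument. For independent $Y$ and $Z$,
\begin{equation}\label{eq:tail}
\E K(Y,Z)=\int_0^\infty\bigl[\Pr(Y>t)\Pr(Z>t)+\Pr(Y<-t)\Pr(Z<-t)\bigr]dt ,
\end{equation}
and this is at most $\sqrt{\kappa(Y)\kappa(Z)}$ by the Cauchy--Schwarz inequality. Since $\kappa(\alpha Z)=|\alpha|\kappa(Z)$, we obtain
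\[
\kappa\bigl((MX)_i\bigr)\le\sum_{j,l}\E K(M_{ij}X_j,M_{il}X_l')\le\Bigl(\sum_jB_{ij}\sqrt{\kappa(X_j)}\Bigr)^2 .
\]
Summing over $i$ proves the bound.

For sharpness, use the non-negativity of $B$ to choose a probability vector $p$ with $|Bp|=\|B\||p|$. For $L>1$, let $Z$ be symmetric with $\Pr(|Z|>t)=\min(1,t^{-1/2})$ for $0<t<L$ and with $|Z|\le L$. Let $J$ be an independent index with law $p$. Let $X$ have $Z$ in coordinate $J$ and zeros elsewhere. By \eqref{eq:tail},
\[
\sum_j\kappa(X_j)=\tfrac12|p|^2(1+\log L).
\]
Let $M_{\max}$ and $M_{\min}$ be the largest and smallest nonzero values of $|M_{ij}|$. For $M_{\max}\le t<LM_{\min}$, both tail probabilities of $(MX)_i=M_{iJ}Z$ at level $t$ equal $\frac12t^{-1/2}(Bp)_i$. Hence
\[
\sum_i\kappa\bigl((MX)_i\bigr)\ge\tfrac12|Bp|^2\log(LM_{\min}/M_{\max}).
\]
Letting $L\to\infty$ shows that no constant below $\|B\|^2$ is valid.
\end{proof}

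\begin{proof}[Proof of Proposition~\ref{prop:nn}]
For $a,b\in\R^D$ let $r=\min(|a|,|b|)$. Let $\hat a$ and $\hat b$ be the corresponding unit vectors, with a fixed unit vector assigned to $0$. By monotonicity and homogeneity of $K$,
\[
K(a,b)\ge rK(\hat a,\hat b)=\Bigl(1-\frac1{\sqrt2}\Bigr)r+\frac r{\sqrt2}\Bigl(1-\sqrt{1-\hat a\cdot\hat b}\Bigr).
\]
The kernel $r=K(|a|,|b|)$ is PSD. So is $1-\sqrt{1-\hat a\cdot\hat b}$, by (P1), because the power series of $1-\sqrt{1-t}$ has non-negative coefficients and converges on $[-1,1]$. Applying (P1) and (P2) with $a=X-y$ and $b=X'-y$ gives
\[
\E\min\bigl(|X-y|,|X'-y|\bigr)\le(2+\sqrt2)\,\ES(\nu,y).
\]
Finally, $K(\psi(X)-y,\psi(X')-y)\le\ell\min(|X-y|,|X'-y|)$, and the result follows from \eqref{eq:es}.
\end{proof}

\end{document}
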